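\documentclass[12pt]{amsart}
\usepackage[margin=0.81in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\PPer}{{\rm Per}^\star}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Instability and optimal regularity]{Instability and optimal regularity for Dirichlet energies with a nonlinear perimeter term}
\author{Claude}
\date{Autonomous unpublished manuscript}

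\begin{abstract}
We study minimizers of the Dirichlet energy plus a nondecreasing function~$\Phi$ of the classical or fractional perimeter of the positivity set. Dipierro, Karakhanyan and Valdinoci gave a planar example in which a minimizer in a ball is not a minimizer in smaller balls. We show that, in every dimension $n\ge2$, such an instability occurs exactly when~$\Phi$ is not affine on~$(0,+\infty)$.

We also prove that minimizers are locally Lipschitz, which is optimal. The estimate allows two phases and its constant does not depend on~$\Phi$. For the fractional perimeter it is new even when~$\Phi$ is linear, and it answers a question left open by Caffarelli, Savin and Valdinoci.

Finally, either the minimizer is harmonic, or its free boundary is an almost minimal surface.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the free boundary problem introduced by Dipierro, Karakhanyan and Valdinoci in~\cite{DKV}, in which a Dirichlet energy competes with a nonlinear function of the perimeter of the interface. We determine for which nonlinearities minimality is lost when the domain shrinks, and we find the optimal regularity of the minimizers.\medskip

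We work in the setting of~\cite{DKV}. Let $n\ge2$, $\sigma\in(0,1]$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. For $\sigma=1$, the symbol $\Per_\sigma(E,\Omega)=\Per(E,\Omega)$ denotes the classical perimeter. For $\sigma\in(0,1)$, it denotes the fractional perimeter of~\cite{CRS},
$$\Per_\sigma(E,\Omega):=L(E\cap\Omega,E^c)+L(E^c\cap\Omega,E\setminus\Omega),\qquad L(A,B):=\iint_{A\times B}\frac{dx\,dz}{|x-z|^{n+\sigma}}.$$
Fix $\Upsilon\in(0,\frac1{100}]$ and let $\Omega_\Upsilon$ be the open $\Upsilon$-neighborhood of~$\Omega$. We put $\PPer_\sigma(E,\Omega):=\Per(E,\Omega_\Upsilon)$ if $\sigma=1$, and $\PPer_\sigma(E,\Omega):=\Per_\sigma(E,\Omega)$ otherwise. The energy is
$$\mathcal E_\Omega(u,E):=\int_\Omega|\nabla u|^2\,dx+\Phi\big(\PPer_\sigma(E,\Omega)\big),$$
where $\Phi:[0,+\infty)\to[0,+\infty)$ is nondecreasing, lower semicontinuous, and tends to $+\infty$ at infinity. The regularity theory below uses only the monotonicity of~$\Phi$.

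A pair $(u,E)$ is \emph{admissible} if $u\in H^1(\Omega)$, $\PPer_\sigma(E,\Omega)<+\infty$, $u\ge0$ a.e.\ in~$E$ and $u\le0$ a.e.\ in~$E^c$. It is a \emph{minimal pair} in~$\Omega$ if, in addition, $\mathcal E_\Omega(u,E)\le\mathcal E_\Omega(v,F)$ for all admissible $(v,F)$ with $v-u\in H^1_0(\Omega)$ and $F\setminus\Omega=E\setminus\Omega$. Minimal pairs exist for every admissible datum, see \cite[Lemma~2.3]{DKV}. Relations between measurable sets are understood up to null sets, and
$$\partial E:=\big\{x:\ 0<|E\cap B_r(x)|<|B_r|\ \text{ for all }r>0\big\}.$$

Theorem~1.1 of~\cite{DKV} exhibits a planar pair which is minimal in a large ball and not in small ones. There, $\Phi$ is constant on a long interval and equals $t^\gamma$ on $[0,1]$, with $\gamma<4/(2-\sigma)$. Our first result shows that no such structure is needed.

\begin{theorem}[Characterization of stability]\label{T1}
Let $n\ge2$ and $\sigma\in(0,1]$.
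\begin{itemize}
\item[(i)] If $\Phi$ is affine on $(0,+\infty)$, then every minimal pair in~$\Omega$ is a minimal pair in every Lipschitz subdomain of~$\Omega$.
\item[(ii)] If $\Phi$ is not affine on $(0,+\infty)$, then there exist $R>r>0$ and a minimal pair in~$B_R$ which is not a minimal pair in~$B_r$.
\end{itemize}
\end{theorem}

We turn to the regularity of~$u$. Theorem~1.3 and Corollary~1.4 of~\cite{DKV} give $u\in C^{1-\frac\sigma2}_{\rm loc}$ when $u\ge0$ and $\Phi$ is Lipschitz. For $\Phi(t)=t$ and $\sigma=1$, Lipschitz continuity was proved by Athanasopoulos, Caffarelli, Kenig and Salsa~\cite{ACKS}. For $\Phi(t)=t$ and $\sigma\in(0,1)$, Caffarelli, Savin and Valdinoci~\cite{CSV} obtained the exponent $1-\frac\sigma2$, which is the one given by scaling, and left Lipschitz continuity open. The optimal regularity is listed as an open problem in \cite[Section~3]{DKV2} and in~\cite{DiVa}, and we know of no later improvement. We settle the question for all $n$, $\sigma$ and~$\Phi$.

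\begin{theorem}[Lipschitz estimate]\label{T2}
Let $(u,E)$ be a minimal pair in~$\Omega$. Then $u$ is locally Lipschitz in~$\Omega$, and for every ball $B_R(x_o)\subseteq\Omega$
\begin{equation}\label{LIP}
\|\nabla u\|_{L^\infty(B_{R/2}(x_o))}\le\frac CR\fint_{B_R(x_o)}|u|\,dx,
\end{equation}
where $C$ depends only on $n$ and~$\sigma$.
\end{theorem}

No sign is assumed on~$u$, and $\Phi$ may have jumps and flat parts. In general $u$ is not~$C^1$, see Remark~\ref{SHARP}. We do not claim that $C$ stays bounded as $\sigma\searrow0$ or $\sigma\nearrow1$.

In~\cite{CSV}, blow-up limits are global minimal pairs in which $u$ is homogeneous of degree $1-\frac\sigma2$, and they are classified for $n=2$. Theorem~\ref{T2} removes the function from this classification problem in every dimension.

\begin{corollary}[Liouville property]\label{C1}
If $(u,E)$ is a minimal pair in every ball~$B_R$ and $u(x)=o(|x|)$ as $|x|\to+\infty$, then $u$ is constant. In particular, in every minimizing cone $(u,E)$ of~\cite{CSV}, we have $u\equiv0$ and $E$ minimizes~$\Per_\sigma$.
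\end{corollary}

As for the free boundary, the example in~\cite{DKV} shows that it can be the singular nodal set of a harmonic function. This is the only way in which it can fail to be almost minimal.

\begin{theorem}[Almost minimality of the free boundary]\label{T3}
Let $(u,E)$ be a minimal pair in~$\Omega$ and $p:=\PPer_\sigma(E,\Omega)$. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] $u$ is not harmonic in~$\Omega$;
\item[(b)] $p>0$ and $\displaystyle\liminf_{t\nearrow p}\frac{\Phi(p)-\Phi(t)}{p-t}>0$.
\end{itemize}
Then for every $\Omega'\Subset\Omega$ there are $\Lambda,r_o>0$, which may depend on the pair and on~$\Phi$, such that
\begin{equation}\label{AM}
\Per_\sigma(E,\Omega)\le\Per_\sigma(F,\Omega)+\Lambda r^n
\end{equation}
whenever $F\triangle E\subseteq B_r(x)$, $x\in\Omega'$ and $r\in(0,r_o]$.
\end{theorem}

Let $n_\sigma$ be the least dimension in which there is a nonflat cone minimizing~$\Per_\sigma$. It is known that $3\le n_\sigma\le8$, by~\cite{SV,dPW}, and that $n_\sigma=8$ when $\sigma$ is equal or close to~$1$, see~\cite{CV}.

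\begin{corollary}[Regularity of the free boundary]\label{C2}
Under the assumptions of Theorem~\ref{T3}, both $E$ and $E^c$ satisfy locally uniform lower density estimates at the points of $\Omega\cap\partial E$. Moreover, $\Omega\cap\partial E$ is a $C^{1,\alpha}$ hypersurface, for some $\alpha>0$, outside a relatively closed set of Hausdorff dimension at most $n-n_\sigma$. This set is empty if $n<n_\sigma$.
\end{corollary}

This extends the one-phase density estimates of \cite[Theorems~1.5 and~1.6]{DKV} to two phases, and it replaces the bound $n-3$ of \cite[Theorem~1.2]{CSV} by~$n-n_\sigma$. The latter cannot be lowered, since $(0,E)$ is a minimal pair whenever $E$ minimizes the perimeter. We also obtain the original example for all exponents.

\begin{corollary}\label{C3}
Let $n=2$, $\tilde u(x):=x_1x_2$ and $\tilde E:=\{\tilde u>0\}$. If $\Phi$ satisfies {\rm(b)} at $p=\PPer_\sigma(\tilde E,B_r)$, then $(\tilde u,\tilde E)$ is not a minimal pair in~$B_r$. Consequently, \cite[Theorem~1.1]{DKV} holds for every $\gamma>0$.
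\end{corollary}

Let us describe the proof of Theorem~\ref{T2}. For $\sigma=1$, the distance from a mean convex boundary is superharmonic and serves as a barrier, see e.g.~\cite{DPV}. No such barrier is at hand for $\sigma<1$. The recent method of~\cite{DHN} does not apply either, since it requires harmonic replacement to gain at most a volume term.

We use instead the following observation (Proposition~\ref{KEY}). Suppose that a small nonnegative subharmonic function attains its Lipschitz constant at a boundary point of its positivity set. Then the fractional mean curvature at this point is negative. If the slope is large, enlarging $E$ there lowers both terms of the energy, whatever $\Phi$ is.

The observation is proved by comparing two differential inequalities for one factor of the Alt--Caffarelli--Friedman functional~\cite{ACF}. One comes from the Friedland--Hayman inequality~\cite{FH}, the other from the gradient bound. A point of maximal slope is produced by the Ishii--Lions method~\cite{IL}, which was used for a different two-phase problem in~\cite{ATU}.\medskip

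Section~\ref{S2} contains comparison lemmas and the continuity of~$u$. Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in Sections~\ref{S3}, \ref{S4} and~\ref{S5}, and the corollaries in Section~\ref{S6}.

\section{Preliminaries}\label{S2}

We write $D(v):=\int_\Omega|\nabla v|^2$ and $P(F):=\Per_\sigma(F,\Omega)$. Unless otherwise stated, constants $C,c>0$ depend only on $n$ and~$\sigma$. If $F\triangle E\Subset\Omega$, then
$$P(F)-P(E)=\PPer_\sigma(F,\Omega)-\PPer_\sigma(E,\Omega),$$
and this difference is the same for all domains compactly containing $F\triangle E$, see \cite[Lemma~2.2]{DKV}.

Minimality is not preserved by restriction or scaling, so we work with a weaker property which is. In the next definition, admissibility only requires $P$ to be finite, rather than~$\PPer_\sigma$.

\begin{definition}
An admissible pair $(u,E)$ is \emph{efficient} in~$\Omega$ if $D(v)\ge D(u)$ for every admissible pair $(v,F)$ which agrees with $(u,E)$ outside a compact subset of~$\Omega$ and satisfies $P(F)\le P(E)$.
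\end{definition}

Since $\Phi$ is nondecreasing, minimal pairs are efficient. Efficiency is preserved by passing to subdomains, by rigid motions and dilations, by multiplying $u$ by a positive constant, and by the symmetry $(u,E)\mapsto(-u,E^c)$. We put $u^\pm:=\max\{\pm u,0\}$.

\begin{lemma}\label{SUB}
If $(u,E)$ is efficient, then $u^+$ and $u^-$ are subharmonic in~$\Omega$, and $u$ is harmonic in $\Omega\setminus\partial E$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(\Omega)$ and $t>0$. The pair $((u^+-t\varphi)^+-u^-,E)$ is admissible, so $D(u^+)\le D(u^+-t\varphi)$. Letting $t\searrow0$, we see that $u^+$ is subharmonic. If $\varphi$ is supported in a ball contained in~$E$, then $(u+t\varphi,E)$ is admissible too. Hence $u=u^+$ is also superharmonic in that ball. The other statements follow by symmetry.
\end{proof}

\begin{lemma}[Comparison]\label{COMP}
Let $(v,F)$ be admissible, $U\Subset\Omega$ a ball and $\psi\in H^1(U)$. Assume that $f:=(\psi-v)^+$ vanishes near~$\partial U$, and extend it by zero. Let $W:=(U\cap\{\psi>0\})\setminus F$. Then $W\subseteq\{f>0\}$, the pair $(v+f,F\cup W)$ is admissible if $P(F\cup W)<+\infty$, and
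\begin{equation}\label{GAIN}
D(v)-D(v+f)=\int_U|\nabla f|^2-2\int_U\nabla\psi\cdot\nabla f.
\end{equation}
In particular, if $(v,F)$ is efficient, $P(F\cup W)\le P(F)$ and $\int_U\nabla\psi\cdot\nabla f\le0$, then $f=0$.
\end{lemma}

\begin{proof}
In $U$ we have $v+f=\max\{v,\psi\}$, which is nonnegative in $F\cup W$ and nonpositive elsewhere. In~$W$ we have $v\le0<\psi$. Finally, $v=\psi-f$ in $\{f>0\}$, and this gives~\eqref{GAIN}.
\end{proof}

For $\sigma\in(0,1)$ we use the truncated curvature
$$H_\rho^F(x):=\int_{\R^n\setminus B_\rho(x)}\frac{\chi_{F^c}(z)-\chi_F(z)}{|x-z|^{n+\sigma}}\,dz.$$
It is continuous in~$x$ and bounded by $C\rho^{-\sigma}$. The next lemma is a calibration argument, whose nonlocal form we take from Cabr\'e~\cite{Cab}.

\begin{lemma}\label{CAL}
Let $U:=B_{2\rho}(y)\Subset\Omega$, and let $\psi\in C^2(\overline U)$ have nonvanishing gradient. Assume that $P(F)<+\infty$ and that $W:=(U\cap\{\psi>0\})\setminus F$ is contained in $B_{\rho/2}(y)$. Then
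$$P(F\cup W)-P(F)\le\begin{cases}\displaystyle-\int_W\Div\frac{\nabla\psi}{|\nabla\psi|}\,dx&\text{if }\sigma=1,\\[3mm]
\displaystyle\int_W\big(H^F_\rho(x)+C_\psi\,\rho^{1-\sigma}\big)\,dx&\text{if }\sigma<1,\end{cases}$$
where $C_\psi:=C\sup_U|D^2\psi|/\inf_U|\nabla\psi|$.
\end{lemma}

\begin{proof}
Let $\sigma=1$, $A:=U\cap\{\psi>0\}$ and $X:=\nabla\psi/|\nabla\psi|$. The field $X$ is the inner unit normal of~$A$ in~$U$, and $A\cap F=A\setminus W$. By the submodularity of the perimeter,
$$P(F\cup W)-P(F)\le\Per(A,U)-\Per(A\setminus W,U)\le\int_UX\cdot d\big(D\chi_A-D\chi_{A\setminus W}\big)=-\int_W\Div X.$$

Let now $\sigma<1$ and $G:=(F\cup W)^c$. Then $P(F\cup W)-P(F)=L(W,G)-L(W,F)$, and the last term is finite. For $x\in W$, define $\zeta(x,z)$ to be $1$ if $z\in G$, $-1$ if $z\in F$, and $\sgn(\psi(x)-\psi(z))$ if $z\in W$. By monotone convergence and by the antisymmetry of~$\zeta$ on $W\times W$,
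$$P(F\cup W)-P(F)=\lim_{\eps\searrow0}\int_W\int_{\R^n\setminus B_\eps(x)}\frac{\zeta(x,z)}{|x-z|^{n+\sigma}}\,dz\,dx.$$
The region $|z-x|>\rho$ misses~$W$, so it contributes $H_\rho^F(x)$ to the inner integral. In $B_\rho(x)\subset U$ we have $\zeta(x,z)\le\sgn(\psi(x)-\psi(z))$, because $\psi\le0$ in $G\cap U$. This sign agrees with the odd function $\sgn(\nabla\psi(x)\cdot(x-z))$ outside the set
$$\big\{z:\ |\nabla\psi(x)\cdot(z-x)|\le\textstyle\sup_U|D^2\psi|\,|z-x|^2\big\}.$$
The part of this set inside $B_\rho(x)$ contributes at most $C_\psi\rho^{1-\sigma}$.
\end{proof}

We next isolate the core of the density estimates in \cite[Theorem~4.1]{CRS} and \cite[Section~7]{DKV}.

\begin{lemma}\label{FILL}
There is $\delta_o=\delta_o(n,\sigma)>0$ such that, if $B_1\subseteq\Omega$, $P(E)<+\infty$ and $|B_1\setminus E|\le\delta_o$, then $P(E\cup B_s)\le P(E)$ for some $s\in[\frac14,\frac12]$.
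\end{lemma}

\begin{proof}
Suppose that $P(E\cup B_s)>P(E)$ for all such~$s$. Let $W_s:=B_s\setminus E$ and $V(s):=|W_s|$. If $\sigma=1$, for a.e.~$s$ this means that $\Per(E,B_s)<V'(s)$, so $\Per(W_s,\R^n)\le2V'(s)$. If $\sigma<1$, it gives $L(W_s,E)\le L(W_s,B_s^c)$, so
$$\Per_\sigma(W_s,\R^n)\le2L(W_s,B_s^c)\le C\int_0^sV'(\tau)(s-\tau)^{-\sigma}\,d\tau.$$
In both cases, the isoperimetric inequality and an integration yield
$$\int_{1/4}^tV(s)^{\frac{n-\sigma}n}\,ds\le CV(t)\qquad\text{for }t\in[\tfrac14,\tfrac12].$$
Thus $v_k:=V(\frac14+2^{-k})$, $k\ge2$, satisfies $v_{k+1}^{(n-\sigma)/n}\le C2^kv_k$ and $v_2\le\delta_o$. For small $\delta_o$ this forces $v_k\to0$. Hence $B_{1/4}\subseteq E$, which contradicts our assumption for $s=\frac14$.
\end{proof}

\begin{proposition}[Continuity]\label{CONT}
If $(u,E)$ is efficient, then $u$ is continuous in~$\Omega$ and vanishes on $\Omega\cap\partial E$.
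\end{proposition}

\begin{proof}
Define the subharmonic functions $u^\pm$ at every point as limits of their averages. They are upper semicontinuous, so it is enough to show that they vanish on $\Omega\cap\partial E$. Otherwise, after using the invariances, we may assume that $0\in\partial E$ and $u^+(0)=1$.

By upper semicontinuity, $\fint_{B_r}|u^+-1|\to0$ as $r\searrow0$. So $\{u<\frac12\}$ has density zero at the origin. This gives $u^-(0)=0$, and then $\sup_{B_r}u^-\to0$. After a dilation we have $B_1\Subset\Omega$ and
$$|B_1\cap\{u<\tfrac12\}|\le\eps,\qquad u\ge-\eps\ \text{ in }B_1,$$
with $\eps>0$ as small as we wish. In particular $|B_1\setminus E|\le\eps$. Let $s$ be given by Lemma~\ref{FILL}, and let $G:=B_{1/8}\cap\{u\ge\frac12\}$, so that $|G|\ge\frac12|B_{1/8}|$.

Let $g\in H_0^1(B_s)$ solve $-\Delta g=\chi_G$. Then $0<g<\frac12$ in~$B_s$. Writing the normal derivative by means of the Poisson kernel, we get $-\partial_rg\ge c_o$ on $\partial B_s$, with $c_o=c_o(n)>0$. Define
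$$\psi:=g\ \text{ in }B_s,\qquad\psi:=\frac{c_o}{n\,4^{n+1}}\big(|x|^{-n}-s^{-n}\big)\ \text{ in }B_1\setminus B_s.$$
The second expression is subharmonic, and $\partial_r\psi$ has a nonnegative jump across~$\partial B_s$. Hence $\Delta\psi\ge-\chi_G$ in~$B_1$. For small~$\eps$ we also have $\psi<-\eps$ when $|x|\ge\frac34$.

Therefore $f:=(\psi-u)^+$ vanishes near $\partial B_1$ and on~$G$, and $\int\nabla\psi\cdot\nabla f\le\int_Gf=0$. Since $\{\psi>0\}=B_s$, Lemma~\ref{COMP} gives $u\ge g>0$ a.e.\ in~$B_s$. Thus $B_s\subseteq E$, contradicting $0\in\partial E$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

\subsection{The affine case}
Let $\Phi$ be affine on $(0,+\infty)$. Its slope is positive, so $\Phi$ is strictly increasing, possibly with a jump at~$0$. Let $(u,E)$ be minimal in~$\Omega$, and let $(v,F)$ be a competitor in $\Omega'\subset\Omega$, with $v:=u$ outside~$\Omega'$. Put $p_E:=\PPer_\sigma(E,\Omega')$ and $p_F:=\PPer_\sigma(F,\Omega')$. Then
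$$p_F-p_E=\PPer_\sigma(F,\Omega)-\PPer_\sigma(E,\Omega).$$

If $p_E$ and $p_F$ are positive, the difference of the two energies is the same in $\Omega'$ and in~$\Omega$, and we are done. If $p_E=0$, then $u$ is harmonic in~$\Omega'$ by Lemma~\ref{SUB}, so $(u,E)$ minimizes both terms of~$\mathcal E_{\Omega'}$.

The remaining case $p_F=0<p_E$ cannot occur. Indeed, by symmetry we may then assume $\Omega'\subseteq F$, so $v\ge0$ in~$\Omega'$. The harmonic replacement $\bar v$ of $v$ in $\Omega'$ is nonnegative there, and $(\bar v,F)$ has less energy than $(u,E)$ in~$\Omega$. This proves~(i).

\subsection{A necessary condition for stability}
Let $B$ be a ball, $V\in C_c^\infty(B,\R^n)$ and $X_\tau(x):=x+\tau V(x)$. Let $(u,E)$ be admissible in a domain $\Omega\supseteq B$. By a change of variables, $P(X_\tau(E))$ and $D(u\circ X_\tau^{-1})$ are smooth functions of~$\tau$ near~$0$. The derivative of the first one at $\tau=0$ is
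\begin{equation}\label{FV}
\delta P(E)[V]=\begin{cases}\displaystyle\int_{\partial^*E}(\Div V-\nu\cdot DV\,\nu)\,d\mathcal H^{n-1}&\text{if }\sigma=1,\\[3mm]
\displaystyle\iint_{E\times E^c}\frac{k_V(x,z)}{|x-z|^{n+\sigma}}\,dx\,dz&\text{if }\sigma<1.\end{cases}
\end{equation}
Here $\nu$ is the outer normal, and
$$k_V(x,z):=\Div V(x)+\Div V(z)-(n+\sigma)\frac{(x-z)\cdot(V(x)-V(z))}{|x-z|^2}$$
is bounded and vanishes on $B^c\times B^c$. If $\partial E$ is smooth in~$B$, then \eqref{FV} is the integral over $\partial E$ of $V\cdot\nu$ times the classical or fractional mean curvature, see \cite[Section~6]{F5}.

\begin{lemma}\label{NEC}
Suppose that $\delta P(E)[V]\ne0$, and that $(u,E)$ is a minimal pair in each domain of a family $\{\Omega_t\}$, with $\Omega_t\supseteq B$. If the values $\PPer_\sigma(E,\Omega_t)$ cover an interval~$I$, then $\Phi$ is affine on~$I$.
\end{lemma}

\begin{proof}
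Under the deformation $X_\tau$, the perimeter changes by $a\tau+o(\tau)$, with $a\ne0$, and the Dirichlet energy by $b\tau+o(\tau)$. Neither increment depends on~$t$. For small~$|s|$, choose $\tau=s/a+o(s)$ so that the perimeter changes by exactly~$s$. With $\lambda:=-b/a$, minimality gives
\begin{equation}\label{SUBD}
\Phi(p+s)-\Phi(p)\ge\lambda s-o(|s|)\qquad\text{for all }p\in I,
\end{equation}
and the remainder does not depend on~$p$. Applying this at two nearby points $p,p'\in I$, we get $|\Phi(p')-\Phi(p)-\lambda(p'-p)|\le o(|p'-p|)$. So the restriction of $\Phi$ to~$I$ has derivative~$\lambda$ everywhere.
\end{proof}

\begin{rem}
Suppose that $\Phi'$ exists and is injective on $(0,+\infty)$, as for $\Phi(t)=t^\gamma$ with $\gamma\ne1$. Then \eqref{SUBD} gives $\Phi'(p)=\lambda$. So \emph{every} minimal pair in~$\Omega$ with $\delta P(E)[V]\ne0$ fails to be minimal in \emph{every} subdomain $\Omega'\supseteq B$ such that $\PPer_\sigma(E,\Omega')<\PPer_\sigma(E,\Omega)$.
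\end{rem}

\subsection{Completion of the proof of Theorem~\ref{T1}}
Choose $0<p<q$ such that $\Phi$ is not affine on~$[p,q]$. We first find radii $0<r_o<R$, a harmonic polynomial $h\not\equiv0$, a set $E_o$ which agrees with $\{h>0\}$ in~$B_R$, and a field $V\in C_c^\infty(B_{r_o},\R^n)$ such that
\begin{equation}\label{DATA}
\PPer_\sigma(E_o,B_{r_o})<p,\qquad q<\PPer_\sigma(E_o,B_R)<+\infty,\qquad\delta P(E_o)[V]\ne0.
\end{equation}

If $\sigma<1$, take $h:=x_n$ and $E_o:=\{x_n>0\}\cap B_{2R}$, first with $R$ large and then with $r_o$ small. The fractional mean curvature of $E_o$ is positive on $B_R\cap\partial E_o$, so $V$ exists.

If $\sigma=1$, take $h:=x_n+x_1^2-x_n^2$, whose zero set has nonzero mean curvature at the origin. Choose $R<\Upsilon/4$ so small that $\{h>0\}\cap B_{2R}$ has total perimeter less than~$p$, and put $r_o:=R/2$. Let $E_o$ be the union of this set and of finitely many disjoint closed cubes in $B_{R+\Upsilon}\setminus\overline{B_{r_o+\Upsilon}}$, with total perimeter greater than~$q$.

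For $N\in\mathbb N$, let $(u_N,E_N)$ be a minimal pair in $\Omega:=B_R$ with datum $(Nh\chi_{B_R},E_o)$. Write $p_N:=\PPer_\sigma(E_N,B_R)$ and $p_o:=\PPer_\sigma(E_o,B_R)$. Since $h$ is harmonic, comparison with the datum gives
\begin{equation}\label{UN}
D(u_N-Nh)+\Phi(p_N)\le\Phi(p_o).
\end{equation}
Hence $u_N/N\to h$ in $H^1(B_R)$. Since $|h|\le|u_N/N-h|$ on $E_N\triangle E_o$, it follows that $|E_N\triangle E_o|\to0$. Moreover $p_N\le p_o$: otherwise \eqref{UN} would give $u_N=Nh$, and so $E_N=E_o$. By lower semicontinuity, $p_N\to p_o$.

We claim that, along a subsequence,
\begin{equation}\label{CONV}
\delta P(E_N)[V]\to\delta P(E_o)[V]\qquad\text{and}\qquad\PPer_\sigma(E_N,B_{r_o})\to\PPer_\sigma(E_o,B_{r_o}).
\end{equation}
If $\sigma<1$, the nonnegative integrands defining $p_N$ converge a.e.\ along a subsequence, and their integrals converge. So they converge in~$L^1$, which gives~\eqref{CONV}. If $\sigma=1$, the first limit follows from Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP}. The second holds because $E_N\triangle E_o\subseteq B_R\Subset B_{r_o+\Upsilon}$.

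Fix $N$ so large that \eqref{DATA} holds with $E_N$ in place of~$E_o$. The map $t\mapsto\PPer_\sigma(E_N,B_t)$ is continuous on $[r_o,R]$. This follows by dominated convergence if $\sigma<1$, and from the fact that the faces of the cubes meet each sphere in an $\mathcal H^{n-1}$-null set if $\sigma=1$. Thus its values cover~$[p,q]$. By Lemma~\ref{NEC}, the pair $(u_N,E_N)$ is not minimal in $B_r$ for some $r\in[r_o,R)$. This proves~(ii).\qed

\begin{rem}\label{SHARP}
A $C^1$ function which is harmonic outside its zero set is harmonic, see~\cite{Kral}. Hence, in a minimal pair, $u$ is either harmonic or not of class~$C^1$. The second alternative does occur. Take $\Phi(t)=t$ and any $p<q$ in the construction above. If $u_N$ were harmonic, then $(u_N,E_N)$ would be the datum. In the notation of Lemma~\ref{NEC} we would have $b=0$ and $a\ne0$, whereas minimality requires $a+b=0$.
\end{rem}

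\section{Proof of Theorem~\ref{T2}}\label{S4}

We prove \eqref{LIP} for all efficient pairs.

\subsection{Viscosity inequalities on the free boundary}

\begin{lemma}\label{VIS}
Let $(u,E)$ be efficient and $y\in\Omega$. Let $\psi$ be of class $C^2$ near~$y$, with $\psi\le u$, $\psi(y)=u(y)=0$, $\nabla\psi(y)\ne0$ and $\Delta\psi(y)>0$. Then
\begin{equation}\label{EL}
\Div\frac{\nabla\psi}{|\nabla\psi|}(y)\le0\quad\text{if }\sigma=1,\qquad\qquad\liminf_{\rho\searrow0}H^E_\rho(y)\ge0\quad\text{if }\sigma<1.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting $|x-y|^4$ from $\psi$, we may assume that $y$ is the only contact point. Suppose that \eqref{EL} fails. Choose $\rho$ so small that $\Delta\psi>0$ and $\nabla\psi\ne0$ in the closure of $U:=B_{2\rho}(y)$, and such that the bound in Lemma~\ref{CAL}, with $F=E$, has a negative integrand near~$y$.

As $t\searrow0$, the support of $f_t:=(\psi+t-u)^+$ in $\overline U$ shrinks to~$y$. So does the set $W_t:=(U\cap\{\psi+t>0\})\setminus E$. For small $t>0$, Lemma~\ref{CAL} gives $P(E\cup W_t)\le P(E)$, and then Lemma~\ref{COMP} gives $f_t=0$. But $f_t$ is continuous and $f_t(y)=t$.
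\end{proof}

When the slope is large, it suffices to touch the positive phase. Here we use the following consequence of the monotonicity formula of~\cite{ACF}, see also \cite[Chapter~12]{CS}. If $u^\pm$ are continuous and subharmonic in $B_1$, $|u|\le1$ and $u(0)=0$, then
\begin{equation}\label{ACF}
\fint_{B_\rho}|\nabla u^+|^2\ \fint_{B_\rho}|\nabla u^-|^2\le C(n)\qquad\text{for all }\rho\in(0,\tfrac12].
\end{equation}

\begin{lemma}\label{VIS2}
There is $\ell_o=\ell_o(n)>0$ with the following property. Let $(u,E)$ be efficient, with $|u|\le1$ in $B_1(y)\subseteq\Omega$. Let $\psi$ be of class $C^2$ near~$y$, with $\psi\le u^+$, $\psi(y)=u(y)=0$ and $\ell:=|\nabla\psi(y)|\ge\ell_o$. Then \eqref{EL} holds.
\end{lemma}

\begin{proof}
Let $y=0$ and $M(\rho):=\sup_{B_\rho}u^-$. In this proof, constants depend only on~$n$. We first show that
\begin{equation}\label{NEG}
M(\rho)\le C\rho/\ell\qquad\text{for arbitrarily small values of }\rho.
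\end{equation}
By subharmonicity, $M(\rho/2)\le2^n\fint_{B_\rho}u^-$. If $|B_\rho\cap\{u<0\}|\le2^{-n-2}|B_\rho|$ for all small~$\rho$, this gives $M(\rho/2)\le M(\rho)/4$. Then $M(\rho)=O(\rho^2)$ and \eqref{NEG} holds.

Otherwise, there are arbitrarily small $\rho$ for which $u^+$ vanishes on a fixed fraction of~$B_\rho$. The same is true of~$u^-$, which vanishes on $\{\psi>0\}$. Since $u^+\ge\psi^+$, the Poincar\'e inequality gives
$$c\,\ell^2\rho^2\le\fint_{B_\rho}(u^+)^2\le C\rho^2\fint_{B_\rho}|\nabla u^+|^2,\qquad M(\rho/2)^2\le C\fint_{B_\rho}(u^-)^2\le C\rho^2\fint_{B_\rho}|\nabla u^-|^2.$$
Together with \eqref{ACF}, this proves~\eqref{NEG}.

Fix $\rho$ as in~\eqref{NEG}, small in dependence of~$\psi$. Let $z\in B_{\rho/16}$ with $\psi(z)<0$. Let $z'$ be a point of $\{\psi\ge0\}$ nearest to~$z$, and let $d:=|z-z'|<\rho/16$. Then $\psi^-(z)\ge\ell d/2$, and the ball $B_{\rho/8}(q)$ with center $q:=z'+\frac\rho{8d}(z'-z)$ lies in $\{\psi\ge0\}$, where $u^-=0$. We compare $u^-$ with a radial harmonic function in the annulus $B_{\rho/4}(q)\setminus B_{\rho/8}(q)$, which contains~$z$ and lies in~$B_\rho$. This yields
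$$u^-(z)\le\frac{CM(\rho)\,d}\rho\le\frac{Cd}\ell\le\frac14\psi^-(z),$$
provided that $\ell_o$ is large. Hence $u\ge\psi^+-\frac14\psi^-$ near the origin.

It follows that, for any $A>0$, the function $\tilde\psi:=\frac12\psi+A\psi^2$ lies below $u$ near the origin. If $A$ is large, then $\Delta\tilde\psi(0)>0$. Since $\nabla\tilde\psi/|\nabla\tilde\psi|=\nabla\psi/|\nabla\psi|$ near the origin, Lemma~\ref{VIS} gives~\eqref{EL}.
\end{proof}

\subsection{The fractional curvature at a point of maximal slope}
We recall the Friedland--Hayman inequality \cite[Theorem~3]{FH}, as used in the proof of \cite[Lemma~5.1]{ACF}. Let an open subset of $\partial B_1$ occupy a fraction $\theta\in(0,1)$ of the sphere, and write its first Dirichlet eigenvalue as $\beta(\beta+n-2)$ with $\beta\ge0$. Then $\beta\ge2(1-\theta)$ if $\theta\ge\frac14$, and $\beta\ge\frac12\log\frac1{4\theta}+\frac32$ if $\theta\le\frac14$. The second bound is convex in $\theta$ and tangent to the first one at~$\frac14$, so $\beta\ge2(1-\theta)$ in all cases.

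Thus, if $v\ge0$ is Lipschitz on $\partial B_r$ and is positive on a fraction $\theta\in[0,1]$ of it, then
\begin{equation}\label{FH}
\int_{\partial B_r}|\nabla_Tv|^2\ge\frac{\alpha(\alpha+n-2)}{r^2}\int_{\partial B_r}v^2,\qquad\alpha:=2(1-\theta),
\end{equation}
where $\nabla_T$ is the tangential gradient.

\begin{proposition}\label{KEY}
Let $\sigma\in(0,1)$, $\delta:=e^{-4/\sigma}$ and $\eps_o:=\frac{(1-\sigma)\delta}{6n}$. Let $w:B_1\to\R$ satisfy:
\begin{itemize}
\item $w$ is $1$-Lipschitz, $w(0)=0$ and $w\le\eps_o$;
\item $w(x)\ge x_n-C_*|x|^2$ near the origin, for some $C_*>0$;
\item $\Delta w\ge-\eps_o$ in $\{w>0\}$, in the sense of distributions.
\end{itemize}
Then $\limsup_{\rho\searrow0}H_\rho^E(0)<0$ for every measurable set $E\supseteq\{w>0\}$.
\end{proposition}

\begin{proof}
Let $v:=w^+$ and $S:=\mathcal H^{n-1}(\partial B_1)$. Let $\theta(r)$ be the fraction of $\partial B_r$ on which $w>0$, and put $m:=2\theta-1$. For $0<\rho<R\le1$,
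\begin{equation}\label{HM}
\frac1S\,H_\rho^E(0)\le-\int_\rho^R\frac{m(r)}{r^{1+\sigma}}\,dr+\frac{R^{-\sigma}}\sigma.
\end{equation}
The lower bound on $w$ shows that $m^-(r)=O(r)$. If $\int_0^1m^+r^{-1-\sigma}\,dr=+\infty$, the claim follows from~\eqref{HM}. So we assume that
\begin{equation}\label{FIN}
\int_0^1|m(r)|\,r^{-1-\sigma}\,dr<+\infty.
\end{equation}
We define
$$I(r):=\int_{B_r}\frac{|\nabla v|^2}{|x|^{n-2}}\,dx\qquad\text{and}\qquad J(r):=\frac{4I(r)}{Sr^2}.$$
The function $J$ is positive and locally Lipschitz in $(0,1]$. It is normalized so that $J\equiv1$ for $v=x_n^+$.\medskip

\emph{Step 1: $\liminf_{r\searrow0}J(r)\ge1$.} Along a subsequence of any sequence $r\searrow0$, the functions $v(rx)/r$ converge locally uniformly to a $1$-Lipschitz function $v_o\ge x_n^+$. By~\eqref{FIN}, the set $\{w>0\}$ has density $\frac12$ at the origin. So $\{v_o>0\}$ occupies at most half of each ball centered at the origin, and therefore $v_o=0$ in $\{x_n\le0\}$. The Lipschitz bound then forces $v_o=x_n^+$. The claim follows from the weak lower semicontinuity of the weighted Dirichlet integral.\medskip

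\emph{Step 2: two differential inequalities.} Let $\varphi\ge0$ be Lipschitz, with compact support in~$B_1$. Testing the inequality for $\Delta w$ with $\varphi(w-\tau)^+$ and letting $\tau\searrow0$, we find
$$\int\varphi|\nabla v|^2\le-\int v\,\nabla v\cdot\nabla\varphi+\eps_o\int\varphi v.$$
We let $\varphi$ approximate $\min\{|x|^{2-n},\eta^{2-n}\}\chi_{B_r}$, and then let $\eta\searrow0$. Since $v\le|x|$, for a.e.~$r$ we obtain
\begin{equation}\label{IBP}
I(r)\le r^{2-n}\int_{\partial B_r}\Big(v\,\partial_rv+\frac{n-2}{2r}v^2\Big)+\frac{\eps_oSr^3}3.
\end{equation}
Let $\alpha:=2(1-\theta(r))=1-m(r)\in[0,2]$. By Young's inequality and~\eqref{FH},
$$2\alpha\int_{\partial B_r}\Big(v\,\partial_rv+\frac{n-2}{2r}v^2\Big)\le r\int_{\partial B_r}\Big((\partial_rv)^2+\frac{\alpha(\alpha+n-2)}{r^2}v^2\Big)\le r\int_{\partial B_r}|\nabla v|^2.$$
Hence $2\alpha\big(I-\eps_oSr^3/3\big)\le rI'$. On the other hand, $|\nabla v|\le\chi_{\{w>0\}}$ a.e., so $rI'\le Sr^2\theta$. In terms of~$J$, these two inequalities give
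\begin{equation}\label{TWO}
-2mJ-6\eps_or\ \le\ rJ'\ \le\ 2m+2(1-J)\qquad\text{for a.e. }r\in(0,1).
\end{equation}

\emph{Step 3: integration.} Using $v\le\eps_o$ and $|\nabla v|\le1$ in~\eqref{IBP}, we get $J(1)\le4n\eps_o<\delta$. By Step~1, there is $R\in(0,1)$ such that $J(R)=\delta$ and $J>\delta$ in $(0,R)$. Let $g:=(-\log J)^+$, so that $g(0^+)=0$ and $g(R)=4/\sigma$. We claim that
\begin{equation}\label{GP}
g'(r)\le\frac{2m(r)}r+\frac{6\eps_o}\delta\qquad\text{for a.e. }r\in(0,R).
\end{equation}
Where $J<1$, this is the first inequality in~\eqref{TWO}, divided by~$rJ$. Where $J\ge1$, we have $g'=0$ a.e., while the two outer terms of~\eqref{TWO} give
$$2m(1+J)\ge2(J-1)-6\eps_or\ge-6\eps_or.$$
So $2m\ge-3\eps_or$ there, and \eqref{GP} holds again.

Let $M(r):=\int_0^rm(s)\,\frac{ds}s$. By~\eqref{FIN} we have $M(r)=o(r^\sigma)$, and by~\eqref{GP} we have $M(r)\ge\frac12g(r)-3\eps_or/\delta$ in $(0,R]$. Integrating by parts and using $g\ge0$, we conclude that
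$$\int_0^R\frac{m(r)}{r^{1+\sigma}}\,dr=\frac{M(R)}{R^\sigma}+\sigma\int_0^R\frac{M(r)}{r^{1+\sigma}}\,dr\ge R^{-\sigma}\Big(\frac2\sigma-\frac{3\eps_oR}{(1-\sigma)\delta}\Big)>\frac{R^{-\sigma}}\sigma.$$
This and \eqref{HM} prove the result.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{T2}}
Let $(u,E)$ be efficient in~$B_4$, with $|u|\le1$. We show that
\begin{equation}\label{GOAL}
u^+(0)-u^+(z)\le K|z|\qquad\text{for all }z\in B_3,
\end{equation}
where $K:=\max\{64n,2\ell_o\}$ if $\sigma=1$, and $K:=\max\{64n,2\ell_o,8n/\eps_o\}$ if $\sigma<1$.

Let $\omega(s):=s-s^2/16$. On $[0,4]$ we have $\frac12\le\omega'\le1$ and $\omega''=-\frac18$. Set
$$\phi(x):=u^+(x)-2|x|^2\qquad\text{and}\qquad\Psi(x,z):=\phi(x)-u^+(z)-K\omega(|x-z|).$$
It suffices to prove that $\Psi\le0$ in $\overline{B_1}\times\overline{B_3}$. Suppose instead that $\Psi$, which is continuous by Proposition~\ref{CONT}, has a maximum $\mu>0$ at $(\bar x,y)$. Then
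$$u(\bar x)>0,\qquad2|\bar x|^2<1,\qquad0<r:=|\bar x-y|<2/K.$$
In particular $y\in B_1$. Put $e:=(\bar x-y)/r$ and $\ell:=K\omega'(r)\ge K/2$. Near $\bar x$, the function $\phi$ is smooth and $\Delta\phi=-4n$. Maximality in the variable $x$ gives
\begin{equation}\label{MAXX}
\nabla\phi(\bar x)=\ell e\qquad\text{and}\qquad\partial_{ee}\phi(\bar x)\le-K/8.
\end{equation}

\emph{A test function at $y$.} Let $T\xi:=\xi-2(\xi\cdot e)e$. For small $\xi$, the distance between $\bar x+T\xi$ and $y+\xi$ is $r-2\xi\cdot e$. Hence the smooth function
$$\psi(y+\xi):=\phi(\bar x+T\xi)-K\omega(r-2\xi\cdot e)-\mu$$
touches $u^+$ from below at~$y$. By~\eqref{MAXX}, at the point $y$ we have
\begin{equation}\label{PSI}
\nabla\psi=\ell e,\qquad\Delta\psi=\frac K2-4n>0,\qquad\Delta\psi-\partial_{ee}\psi\ge\frac K8-4n>0.
\end{equation}
If $u(y)>0$, then $u^+$ is harmonic near~$y$, which contradicts $\Delta\psi(y)>0$. So $\psi(y)=u^+(y)=0$. Since $\psi$, and hence~$u$, is positive at points arbitrarily close to~$y$, we get $u(y)=0$. Therefore Lemma~\ref{VIS2} applies, and \eqref{EL} holds.

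If $\sigma=1$, this is already a contradiction, because $\Div\frac{\nabla\psi}{|\nabla\psi|}=(\Delta\psi-\partial_{ee}\psi)/\ell>0$ at~$y$.\medskip

\emph{A function with maximal slope at $y$.} Let $\sigma<1$. For $z\in B_1(y)$ we define
$$w(z):=\max_{x\in\overline{B_1}}\big(\phi(x)-\ell|x-z|\big)-\kappa,\qquad\kappa:=\mu+K\omega(r)-\ell r>0.$$
This function is $\ell$-Lipschitz. By concavity, $K\omega(s)\le K\omega(r)+\ell(s-r)$ on $[0,4]$, and so
$$w(z)\le\max_{x\in\overline{B_1}}\Psi(x,z)+u^+(z)-\mu\le u^+(z).$$
Hence $w\le1$, $w(y)\le0$ and $\{w>0\}\subseteq E$. Choosing $x=\bar x$ in the definition of~$w$, we get $w(z)\ge\ell(r-|\bar x-z|)$. Therefore
$$w(y)=0\qquad\text{and}\qquad w(y+\xi)\ge\ell\big(\xi\cdot e-|\xi|^2/r\big)\quad\text{for small }\xi.$$

Finally, suppose that $w(z_o)>0$, and let $x_o$ attain the maximum defining $w(z_o)$. Then $\phi(x_o)>0$, so $|x_o|<1$ and $u$ is positive and harmonic near~$x_o$. The function $w$ is touched from below at $z_o$ by
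$$z\mapsto\phi(x_o+z-z_o)-\ell|x_o-z_o|-\kappa,$$
whose Laplacian is $-4n$. Thus $w+2|z|^2$ has the local sub-mean value property in $\{w>0\}$, and $\Delta w\ge-4n$ there.

Since $\ell\ge4n/\eps_o$, after a rotation the function $w(y+\cdot)/\ell$ satisfies the assumptions of Proposition~\ref{KEY}. We get $\limsup_{\rho\searrow0}H_\rho^E(y)<0$, which contradicts~\eqref{EL}. This proves~\eqref{GOAL}.\medskip

Let now $(u,E)$ be efficient in $B_R(x_o)$, and let $M:=\sup_{B_{3R/4}(x_o)}|u|$. For each $x\in B_{R/2}(x_o)$, we rescale $B_{R/4}(x)$ to~$B_4$ and apply \eqref{GOAL} to $(u/M,E)$ and to $(-u/M,E^c)$. This shows that $u^+$ and $u^-$ are Lipschitz in $B_{R/2}(x_o)$, with constant $16KM/R$. Since $|u|$ is subharmonic, $M\le4^n\fint_{B_R(x_o)}|u|$, and \eqref{LIP} follows.\qed

\section{Proof of Theorem~\ref{T3}}\label{S5}

\subsection{Trading perimeter for Dirichlet energy}
If $u$ is not harmonic, any saving of perimeter can be spent, at one fixed place, to lower the Dirichlet energy at a linear rate. Compensating at a fixed place is a familiar device in constrained problems, see e.g.~\cite{AAC}.

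\begin{lemma}\label{TRADE}
Let $(u,E)$ be efficient, with $u$ not harmonic in~$\Omega$. There are $t_o,s_o,c_1,C_1>0$ and a ball $U\Subset\Omega$, depending on the pair, with the following property. Let $(v,F)$ be admissible, with $|v-u|\le t_o$ and $|F\triangle E|\le s_o$, and let $s\in(0,s_o]$. Then there is an admissible pair $(v',F')$, equal to $(v,F)$ outside~$U$, such that
$$P(F')\le P(F)+C_1s\qquad\text{and}\qquad D(v')\le D(v)-c_1s.$$
\end{lemma}

\begin{proof}
By symmetry we may assume that $u$ is not superharmonic. Being continuous, $u$ is then touched strictly from below, at some $y\in\Omega$, by a quadratic polynomial $\phi$ with $\Delta\phi>0$.

We can arrange that $\nabla\phi(y)\ne0$, by a perturbation in the spirit of~\cite{IS}. Indeed, suppose that $y=0$ and $\phi=\phi(0)+\sum a_ix_i^2$, with $a_1>0$. For small $\eta>0$, the minimum of $u-\phi-\eta x_1$ over a fixed small ball is attained at an interior point~$y'$. This minimum is nonpositive, so $y_1'\ge0$ and $\partial_1(\phi+\eta x_1)(y')>0$. We replace $y$ by~$y'$, and $\phi$ by $\phi+\eta x_1-\eta|x-y'|^2$ plus a constant.

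Since $u$ is not harmonic near~$y$, we have $y\in\partial E$ and $\phi(y)=u(y)=0$. Choose $U:=B_{2\rho}(y)\Subset\Omega$ such that, in~$\overline U$, we have $\nabla\phi\ne0$, and $\phi<u$ except at~$y$. Then choose $t_o>0$ and $\eps\in(0,1]$ such that
$$\phi+4t_o\le u\ \text{ in }U\setminus B_{\rho/2}(y)\qquad\text{and}\qquad\eps(\phi+t_o)^+\le t_o\ \text{ in }U.$$
Let $s_o:=\frac12|(U\cap\{\phi>-t_o\})\setminus E|$, which is positive because $y\in\partial E$.

The measure of $W:=(U\cap\{\phi>-t\})\setminus F$ is continuous in~$t$. It vanishes for very negative~$t$ and is at least $s_o$ for $t=t_o$. We fix $t\le t_o$ such that $|W|=s$, and set
$$\tau:=\phi+t,\qquad\psi:=\tau+\eps\tau^+,\qquad f:=(\psi-v)^+\chi_U,\qquad(v',F'):=(v+f,F\cup W).$$
In $U\setminus B_{\rho/2}(y)$ we have $\psi\le\phi+2t_o<v$. So $f$ vanishes there and $W\subseteq B_{\rho/2}(y)$. Lemma~\ref{CAL}, applied to~$\tau$, gives $P(F')\le P(F)+C_1s$, with $C_1$ independent of $F$ and~$t$. By Lemma~\ref{COMP}, the pair $(v',F')$ is admissible.

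Both $\tau$ and $\tau^+$ are subharmonic in~$U$. Hence $\int\nabla\tau\cdot\nabla f\le0$. Writing $f=\min\{f,\tau^+\}+(f-\tau^+)^+$, we also get
$$-2\int_U\nabla\tau^+\cdot\nabla f\ge-2\int_U\nabla\tau^+\cdot\nabla(f-\tau^+)^+\ge\int_{U\cap\{f>\tau^+\}}|\nabla\tau^+|^2-\int_U|\nabla f|^2.$$
On $W$ we have $f\ge\psi>\tau>0$. Therefore \eqref{GAIN} yields
$$D(v)-D(v')\ge(1-\eps)\int_U|\nabla f|^2+\eps\int_W|\nabla\phi|^2\ge\eps\,s\,\inf_U|\nabla\phi|^2,$$
as desired.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{T3}}
Let $F\triangle E\subseteq B_r(x)$, with $x\in\Omega'$ and $r$ small. We may assume that $\kappa:=P(E)-P(F)>0$.

We first note that $B_{\lambda r}(x)$ meets~$\partial E$, for some $\lambda=\lambda(n,\sigma)\ge2$. Otherwise, by symmetry, $B_{\lambda r}(x)\subseteq E$. If $\sigma=1$, this gives $\kappa\le0$ at once. If $\sigma<1$ and $W:=E\setminus F$, it gives
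$$-\kappa=L(W,W^c)-2L(W,E^c)\ge|W|\,r^{-\sigma}\big(c-C(\lambda-1)^{-\sigma}\big)\ge0$$
for large~$\lambda$.

By Proposition~\ref{CONT} and Theorem~\ref{T2}, we therefore have $|u|\le C'r$ and $|\nabla u|\le C'$ in $B_{2r}(x)$. Here and below, $C'$ may depend on $u$ and~$\Omega'$. Let $\eta$ be a cutoff with values in $[0,1]$, equal to $0$ in $B_r(x)$ and to $1$ outside $B_{2r}(x)$, with $|\nabla\eta|\le2/r$. For $v:=\eta u$, the pair $(v,F)$ is admissible, and
\begin{equation}\label{CUT}
|v-u|\le C'r,\qquad D(v)\le D(u)+C'r^n.
\end{equation}

Assume (a). For small $r$ we can apply Lemma~\ref{TRADE} with $s:=\min\{s_o,\kappa/C_1\}$. Then $P(F')\le P(E)$, so efficiency and \eqref{CUT} give
$$D(u)\le D(v')\le D(u)+C'r^n-c_1s.$$
Thus $s\le C'r^n/c_1$. For small $r$ this is less than~$s_o$, so $\kappa=C_1s$ and \eqref{AM} follows.

Assume (b). By monotonicity, there is $c_2>0$ such that $\Phi(p)-\Phi(t)\ge c_2(p-t)$ for all $t\in[0,p]$. Minimality and \eqref{CUT} give $c_2\kappa\le\Phi(p)-\Phi(p-\kappa)\le C'r^n$, which is again~\eqref{AM}.\qed

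\section{Proofs of Corollaries~\ref{C1}, \ref{C2} and~\ref{C3}}\label{S6}

\begin{proof}[Proof of Corollary~\ref{C1}]
Letting $R\to+\infty$ in \eqref{LIP}, we find $\nabla u=0$. A constant function which is homogeneous of degree $1-\frac\sigma2$ is zero. Since $(0,F)$ is admissible for every $F$ of finite perimeter and $\Phi(t)=t$ in~\cite{CSV}, the set $E$ then minimizes~$\Per_\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
We use the regularity theory of sets satisfying~\eqref{AM}. It is due to Tamanini~\cite{Tam} for $\sigma=1$. For $\sigma<1$ it was initiated in~\cite{CG}, and we refer to \cite[Theorem~1.7 and Sections~2 and~5]{DSVV}, whose Definition~1.1 with $\gamma=s=\sigma$ is~\eqref{AM}. This theory provides the following facts.
\begin{itemize}
\item Locally uniformly for $x\in\Omega\cap\partial E$ and small~$r$, both $|B_r(x)\cap E|$ and $|B_r(x)\setminus E|$ are at least a constant times~$r^n$.
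\item Every blow-up sequence at such a point has a subsequence converging to a cone which minimizes~$\Per_\sigma$, and the boundaries converge locally in the Hausdorff distance.
\item There is $\eta_o>0$ such that, if $r$ is small and $B_r(x)\cap\partial E$ lies within distance $\eta_or$ of a hyperplane through~$x$, then $B_{r/2}(x)\cap\partial E$ is a $C^{1,\alpha}$ hypersurface.
\end{itemize}
Let $\Sigma$ be the relatively closed set where $\Omega\cap\partial E$ is not $C^{1,\alpha}$. If $n<n_\sigma$, all the cones are half-spaces and $\Sigma$ is empty.

In general we apply Federer's argument. If $\mathcal H^d(\Sigma)>0$, we blow up at a point where $\Sigma$ has positive upper $\mathcal H^d_\infty$-density, along radii which realize this density. By the third fact, the rescaled singular points can accumulate only at singular points of the limit cone. So the singular set of this cone has positive $\mathcal H^d$ measure. Dimension reduction for minimizers, see \cite[Section~10]{CRS} and \cite[Chapter~28]{Mag}, gives $d\le n-n_\sigma$.
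\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
If $(\tilde u,\tilde E)$ were minimal in~$B_r$, Corollary~\ref{C2} would show that $\partial\tilde E$ is a $C^1$ curve near the origin, because $n_\sigma\ge3$. This is false.

If $\Phi(t)=t^\gamma$ on $[0,1]$, with any $\gamma>0$, then (b) holds for all small~$r$, since $\PPer_\sigma(\tilde E,B_r)\in(0,1)$. The minimality of $(\tilde u,\tilde E)$ in a large ball is \cite[Corollary~3.4]{DKV}, which does not involve~$\gamma$.
\end{proof}

\end{document}
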